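\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\ip#1{\left < #1 \right >}
\def\dist{\operatorname{dist}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\RP{{\mathbb P}^1}
\def\Ex{{\mathbb E}}
\def\Pr{\operatorname{Prob}}
\def\1{{\bf 1}}
\def\la{{\mathsf a}}
\def\lb{{\mathsf b}}
\def\lc{{\mathsf c}}
\newcommand{\eps}{\varepsilon}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral Gaps at Prescribed Energies]{Graph Decoration and Spectral
Gaps at Prescribed Sets of Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that decoration can open gaps in the spectrum of a graph Laplacian
around any given compact set of positive energies of Hausdorff dimension less
than one. The decoration is a finite unweighted tree of degree at most three,
inserted in every edge, and one tree serves all graphs obeying a given degree
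bound. The statement fails in dimension one. As an application, for each
$d\ge3$ every compact subset of $[-d,d)$ of dimension less than one lies in a
gap set of a family of $d$-regular expanders.
\end{abstract}
\maketitle

\section{Introduction}

A medium filled with identical resonators does not transmit waves whose
energy is close to a resonance. Schenker and Aizenman \cite{SA} gave this
principle an exact form for operators on graphs. If a finite graph is attached
to each vertex of a graph $\Gamma$ then, under a cyclicity assumption, the
spectra before and after the decoration are related by
\begin{equation}\label{eq:SA}
 \sigma(H) \ = \ \gamma^{-1}(\sigma(H_o)) \; ,
\end{equation}
with $\gamma$ rational, and gaps appear around the poles of $\gamma$. In this
note the energies are given first, and we ask for a decoration which removes
all of them from the spectrum, whatever $\Gamma$ may be.

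When lengths or weights can be tuned, gaps can be moved to chosen positions;
see refs.~\cite{Ku,DKO,Kh} for metric graphs and ref.~\cite{KM} for weighted
discrete ones. Unweighted graphs of bounded degree offer no parameter to tune,
and their spectra obey arithmetic constraints. Koll\'ar and Sarnak \cite{KS}
nevertheless proved that each single point of $[-3,3)$ has a neighborhood
avoided by the adjacency spectra of infinitely many connected planar cubic
graphs. Recently Mim \cite{Mim} proved that for every $d\geq 3$ the gaps of
finitely many families of $d$-regular expanders cover $[-d,d)$. Both arguments
compute the gaps of particular graphs and check that each point falls in one
of them. We know of no earlier result in this setting which removes an
arbitrary pair of energies at once.

The mechanism presented here differs from that of \cite{SA} in two ways: the
edges of $\Gamma$ are first subdivided, and the trees attached to the new
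vertices are not all alike. Each edge is thereby replaced with a finite tree
$G$, and we write $\Gamma[G]$ for the result. Given a degree bound $D$ and a
compact set $F\subset(0,\infty)$ of Hausdorff dimension less than one, we find
$G$ and $\delta>0$ such that
\begin{equation}
 \dist\bigl(F,\ \sigma(-\Delta_{\Gamma[G]})\bigr)\ \ge\ \delta
\end{equation}
for every $\Gamma$ with degrees at most $D$. The idea is that a long random
tree acts on the vertex carrying it almost as a potential with a regular
distribution would. Resonances with a thin set are then rare, and they can be
avoided altogether by choosing the trees in succession.

Edge decoration and its transfer matrices are introduced in
\S\ref{sec:decoration}. The main result (Prop.~\ref{prop:main}) is stated and
proved in \S\ref{sec:main}. In \S\ref{sec:examples} we estimate the width of
the gaps, discuss sharpness, and treat regular graphs.

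\section{Edge decoration}\label{sec:decoration}

Throughout, $\Gamma$ is a finite or infinite graph whose degrees lie between
$1$ and $D$, where $D\ge3$. On any graph,
$[-\Delta\psi](x)=\sum_{y\sim x}(\psi(x)-\psi(y))$.

A {\it link} is a finite tree $G$ with a distinguished path $1,\dots,n_G$, the
{\it spine}, and with an automorphism reversing the spine. To form
$\Gamma[G]$, delete each edge $\{x,y\}$ of $\Gamma$ and join $x$ and $y$ to
the two ends of the spine of a new copy of $G$. Degrees are always counted in
$\Gamma[G]$, and the vertices of $G$ are required to have degree at most three.

For $D$-regular $\Gamma$ there is a counterpart of \eqref{eq:SA}, familiar
from the theory of graph substitutions \cite{HW}. Let $H_o=-\Delta_\Gamma$ and
$H=-\Delta_{\Gamma[G]}$, and let $g_{ij}(E)$ be the Green function of the
restriction of $H$ to one link. The Schur complement of $H-E$ on
$\ell^2(\Gamma)$ is $g_{1n_G}\,(H_o-\gamma(E))$, where
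\begin{equation}
 \gamma(E)\ =\ D+\frac{E-D+D\,g_{11}(E)}{g_{1n_G}(E)} \; .
\end{equation}
So \eqref{eq:SA} holds apart from finitely many energies. We shall not use
this formula, which leaves open the question of where the gaps can be put.

The application to regular graphs requires that several operators be handled
together. Fix a finite set of {\it colors}, and let each vertex of degree two
in $G$ bear a color, in a manner respected by the reflection. The {\it type}
of a vertex of $\Gamma[G]$ records its degree, whether it belongs to $\Gamma$,
and its color if it has one. A {\it channel} is a function $U$ from types to
{\it even} integers which either vanishes identically or takes different
values on some two colors. It defines the operator
\begin{equation}
 H_U\ :=\ -\Delta_{\Gamma[G]}+U \; .
\end{equation}
For the Laplacian itself one may take a single color and $U=0$.

Our links are spelled with three letters. On a path, $\la_\kappa$ is a bare
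vertex of color $\kappa$ (we write $\la$ for one fixed color), $\lb$ is a
vertex carrying one leaf, and $\lc$ is a vertex carrying a tooth. A
{\it syllable} is one of the words $\lb$, $\lb\la_\kappa$. A {\it tooth} is a
path made of $\ell$ syllables, then a vertex $\la$, then a leaf; its first
vertex, the {\it top}, is joined by an edge to the {\it carrier} $\lc$. Here
$\ell$ is a large integer, and we set
\begin{equation}\label{eq:scales}
 L=\ell^2 \; ,\qquad J=L^3 \; ,\qquad \rho=e^{-L^2} \; .
\end{equation}
A {\it cell} is either a {\it buffer}, consisting of $L$ syllables, or an
{\it active cell} $(\lb\lc\lc)^L$. A {\it block} consists of a buffer, $J$
active cells, and another buffer. The spine of $G$ will be
\begin{equation}\label{eq:word}
 \la\ B_1\,B_2\cdots B_N\ \lb
\end{equation}
followed by its mirror image, where the $B_n$ are blocks. A word, tooth, cell
or block is called {\it random} if all its syllables are independent and
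uniformly distributed.

Given $U$ and $E$, let $t_1$, $t_\kappa$, $t_3$ be the values of
${\rm deg}+U-E$ at link vertices of degree one, two and three, and let
$\hat t_j$ be its value at a vertex of $\Gamma$ of degree $j$. The function
$t_1$ vanishes at a single odd integer $E=z$. For $E\ne z$, eliminating the
pendant trees from $H_U\psi=E\psi$ leaves, along a path, the recursion
\begin{equation}
 \begin{pmatrix}\psi_{n+1}\\ \psi_n\end{pmatrix}
 = T(v_n)\begin{pmatrix}\psi_{n}\\ \psi_{n-1}\end{pmatrix} \; ,\qquad
 T(v):=\begin{pmatrix}v&-1\\1&0\end{pmatrix} \; .
\end{equation}
We call these vectors the {\it data} of $\psi$. On the projective line
$\RP=\R\cup\{\infty\}$ the matrix $T(v)$ acts by $x\mapsto v-1/x$. We measure
distance between lines, or non-zero vectors, by $|\sin|$ of their angle.

At $\la_\kappa$ the value of $v_n$ is $t_\kappa$, and at $\lb$ it is
$v_\lb=t_3-1/t_1$. On a tooth the solution is unique up to a factor, and the
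recursion, run upward from the last leaf, determines
$g=\psi({\rm carrier})/\psi({\rm top})\in\RP$. The value at the carrier is
\begin{equation}\label{eq:V}
 V(E)\ =\ t_3-\frac1g\ =\
 t_3-\ip{{\rm top}|(H_{\rm tooth}-E)^{-1}|{\rm top}} \; ,
\end{equation}
with $H_{\rm tooth}$ the restriction of $H_U$ to the tooth. Up to sign and an
additive constant, $V$ is the function $\gamma$ of \cite{SA}. It is
non-constant and rational, of degree $O(\ell)$.

\section{A gap placement principle}\label{sec:main}

For $F\subset\R$ let ${\mathcal H}^{s}_\infty(F)$ be the Hausdorff content,
that is, the infimum of $\sum_i|I_i|^{s}$ over countable covers of $F$ by open
intervals.

\begin{prop}\label{prop:main}
Fix $D\geq 3$, $0<s_o<1$, and finitely many channels $U$. For each of them fix
a compact set $K_U\subset\R$, with $0\notin K_U$ if $U=0$. There is $c_o>0$
with the following property. Whenever $F_U\subset K_U$ are compact sets with
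${\mathcal H}^{s_o}_\infty(F_U)<c_o$, there are a link $G$ and $\delta>0$ such
that
\begin{equation}\label{eq:main}
 \dist\bigl(F_U,\ \sigma(-\Delta_{\Gamma[G]}+U)\bigr)\ \ge\ \delta
\end{equation}
for each of the channels and for every $\Gamma$ with degrees at most $D$.

In particular, such $G$ and $\delta$ exist whenever the compact sets
$F_U\subset K_U$ have Hausdorff dimension less than one.
\end{prop}

{\noindent \bf Remarks:}
\begin{itemize}
\item The last assertion follows on taking $s_o$ above the dimensions of the
$F_U$, for their content is then zero.
\item The energy $0$ has to be excluded for the Laplacian, being an eigenvalue
on every finite graph. No other energy is exceptional.
\end{itemize}

\medskip
\noindent{\bf Proof of Proposition \ref{prop:main}:}
The central estimate is Lemma \ref{lem:moment}, which bounds negative moments
of transfer matrices of any order below two. We derive it first, and then use
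it to select the blocks in \eqref{eq:word}. Fix $s\in(s_o,1)$. The letters
$C,c$ denote positive constants independent of $\ell$, $N$ and the sets $F_U$.

\subsection*{Step 1: A random tooth}
Fix a channel and $E_o\ne z$, with $E_o\neq0$ if $U=0$. Let $I$ be a compact
interval centered at $E_o$ and not containing $z$. It will be shrunk finitely
many times, and the estimates will be uniform in $E\in I$.

At $E_o$ the numbers $v_\lb,t_\kappa$ are not all equal. For $U\ne0$ this is
part of the definition of a channel, while for $U=0$ we have
$v_\lb-t_\kappa=-E_o/(1-E_o)$. If $v\ne v'$, then $T(v')T(v)^{-1}$ and
$T(v)^{-1}T(v')$ are non-trivial unipotent matrices, one upper and one lower
triangular. Hence the matrices of the syllables, read in either direction,
generate a Zariski dense subgroup of $SL_2(\R)$.

We use three known facts about products $S_n$ of $n$ independent matrices
whose common law has finite support generating such a subgroup. For the first
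two see \cite[Part A, Chs.~II--III]{BL}; the third is Li's theorem
\cite[Thm.~1.5]{Li}.
\begin{enumerate}
\item[(a)] $n^{-1}\Ex\log\|S_nu\|$ tends to a positive constant, uniformly in
unit vectors $u$.
\item[(b)] There is a unique stationary probability measure $\nu$ on $\RP$,
and $\Ex f(S_nx)\to\int f\,d\nu$ uniformly in $x$ for continuous $f$.
\item[(c)] There are $\eps_0,\eps_1>0$ such that for all large $\xi$ one has
$|\int e^{i\xi\varphi}f\,d\nu|\le\xi^{-\eps_1}$ whenever $\varphi,f$ are real,
$|f|\le1$, $\|\varphi\|_{C^2}+{\rm Lip}(f)\le\xi^{\eps_0}$, and
$|\varphi'|\ge\xi^{-\eps_0}$ on the support of $f$.
\end{enumerate}

By (a) and Taylor's formula, $\sup_u\Ex\|S_nu\|^{-a}<1$ at $E_o$ for some $n$
and some small $a>0$. This inequality persists on a small $I$, and its left
side is submultiplicative in $n$. Thus the transfer matrix of $n$ random
syllables, read in either direction, satisfies
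\begin{equation}\label{eq:expand}
 \Pr\bigl(\|S_n^{\pm1}u\|<2\bigr)\ \le\ Ce^{-cn} \; ,\qquad \|u\|=1 \; .
\end{equation}
We shall combine this with the observation that, for $S\in SL_2(\R)$ and unit
vectors $u,y$,
\begin{equation}\label{eq:angle}
 \|Su\|\ge2\ \mbox{ and }\ \|S^{-1}y\|\ge2
 \quad\Longrightarrow\quad \dist(Su,y)\ge \|S\|^{-1} \; .
\end{equation}
Indeed, for $w=Su/\|Su\|$ we have $\|S^{-1}(y\pm w)\|\ge3/2$, whereas
$\min_\pm\|y\pm w\|\le\sqrt2\,\dist(w,y)$.

Apply \eqref{eq:expand} and \eqref{eq:angle} to the $n\le\ell$ syllables of a
tooth nearest to its carrier, with the others held fixed. The result is
$\Pr(\dist(g,0)<e^{-Cn})\le Ce^{-cn}$. So there is $\alpha>0$ with
\begin{equation}\label{eq:tail}
 \Pr\bigl(|V(E)|\ge R\bigr)\ \le\ CR^{-\alpha} \; ,\qquad 1\le R\le e^\ell \; .
\end{equation}
Applying (b) to the same $n$ syllables, and letting $n\to\infty$ last, we see
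that the law of $V(E)$ converges weakly on $\RP$ to $\mu:=T(t_3)_*\nu$ as
$(E,\ell)\to(E_o,\infty)$. By \eqref{eq:tail}, $\mu$ is carried by $\R$.

Take a smooth function $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$, and let $\mu_R(dv)=\zeta(v/R)\mu(dv)$ for $R\ge1$. When $|\xi|$
exceeds a suitable $CR^C$, (c) applies with $f=\zeta(v/R)$ and a phase equal
to $v$ on $[-2R,2R]$. Using the trivial bound for smaller $\xi$, we find
$\beta>0$ such that
\begin{equation}\label{eq:fourier}
 |\widehat{\mu_R}(\xi)|\ \le\ CR^{C}(1+|\xi|)^{-\beta} \; .
\end{equation}
In particular $\mu$ has no atoms. We may assume that $n_o:=2/\beta$ is an
integer.

\subsection*{Step 2: The moment estimate}
Given $M\ge1$ and $\lambda>0$, call an active cell with carrier values
$V_1,\dots,V_{2L}$ {\it tame} at $E$ if
\begin{equation}
 \sum_j\log^+\bigl(|V_j(E)|/M\bigr)\ <\ \lambda L \; ,
\end{equation}
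and {\it wild} otherwise. Buffers are always regarded as tame. The transfer
matrix of a tame cell has norm at most $e^{CL}$.

\begin{lem}\label{lem:moment}
One can choose $M$, $\lambda$ and $I$ so that for large $\ell$, all $E\in I$
and all unit vectors $u$, a random active cell and its transfer matrix $S$
satisfy
\begin{equation}\label{eq:moment}
 \Ex\bigl[\1_{\rm tame}\,\|S^{\pm1}u\|^{-2s}\bigr]\le e^{-cL} \; ,
 \qquad \Pr({\rm wild})\le e^{-c\ell} \; .
\end{equation}
\end{lem}

\begin{proof}
We begin with the limiting model, in which $E=E_o$ and the $V_j$ are
independent with law $\mu$. Let $X=T(V_2)T(V_1)T(v_\lb)$, and let $X_n$ be the
transfer matrix of $(\lb\lc\lc)^n$.

{\it Contraction.} Representing lines by unit vectors, put
\[
 \pi_Xf(x)=\|Xx\|^{-2s}f(Xx) \; ,\qquad P=\Ex\,\pi_X \; .
\]
The derivative of $x\mapsto Xx$ with respect to arc length is $\|Xx\|^{-2}$,
so $\pi_X$ is an isometry of $L^p(\RP)$ for $p=1/s>1$. We claim that
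$\theta_o:=\|P\|_{p\to p}<1$.

Otherwise there are unit vectors $f_k$ with $\|Pf_k\|_p\to1$. Let $X'$ be an
independent copy of $X$. By the uniform convexity of $L^p$, along a
subsequence $\|\pi_Xf_k-\pi_{X'}f_k\|_p\to0$ almost surely. A weak limit point
of the probability measures $|f_k|^p\,dx$ is then invariant under $X'X^{-1}$
for all $X,X'$ in the support of the law. Changing only $V_2$, we obtain a
non-trivial translation, whose only invariant probability measure is the point
mass at $\infty$. Changing only $V_1$, we obtain the conjugate of such a
translation by $T(V_2)$, whose only invariant probability measure is the point
mass at $V_2\neq\infty$. This proves the claim.

{\it Smoothing.} For a distribution $w$ on the circle $\RP$, let
${\mathcal T}_Rw=\int T(v)_*w\,\mu_R(dv)$. We work in the Sobolev spaces
$W^{t}=W^{t,2}(\RP)$, $|t|\le1$. All the maps and cutoffs below, as well as
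the affine chart on $\{|x|\le 11R\}$, have their first three derivatives
bounded by $CR^C$, and so do the inverse maps. They therefore act on $W^t$
with norms at most $CR^C$, and the same is true of ${\mathcal T}_R$.

The map $T(v)$ is the rotation $x\mapsto-1/x$ followed by translation by $v$.
After the rotation, split $w$ smoothly into parts supported in $\{|x|\le8R\}$
and in $\{|x|\ge4R\}$. The first part is then convolved with $\mu_R$ within
the chart, and gains $\beta$ derivatives by \eqref{eq:fourier}. The second is
translated into $\{|x|\ge2R\}$. The next rotation brings it into
$\{|x|\le1\}$, so it gains $\beta$ derivatives at the second application of
${\mathcal T}_R$. Hence
\[
 \|{\mathcal T}_R^2\|_{W^t\to W^{t+\beta}}\le CR^C \; ,\qquad
 -1\le t\le1-\beta \; .
\]
Point masses are bounded in $W^{-1}$, and $W^1\subset L^\infty$. So the law of
$X_{n_o}x$, restricted to the event $\max_j|V_j|\le R$, has a density bounded
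by $CR^C$, uniformly in $x$. On this event also $\|X_{n_o}x\|^{-2s}\le CR^C$.

Let $\omega(v)=\min\{1,(M/|v|)^q\}$, where $q>2$ exceeds the sum of the last
two exponents of $R$. Summing over the dyadic ranges of $\max_j|V_j|$ gives,
for $f\ge0$,
\[
 \sup_x\Ex\Bigl[\prod_{j\le2n_o}\omega(V_j)\;\pi_{X_{n_o}}f(x)\Bigr]
 \ \le\ C_M\|f\|_1 \; .
\]
With $f=P^{n-n_o}1$ and $\omega\le 1$ this yields
\begin{equation}\label{eq:An}
 A_n:=\sup_{\|u\|=1}\Ex\Bigl[\prod_{j\le2n}\omega(V_j)\,\|X_nu\|^{-2s}\Bigr]
 \ \le\ C_M\,\theta_o^{\,n-n_o} \; .
\end{equation}
Neither $q$ nor $\theta_o$ depends on $M$.

{\it Finite teeth.} Fix $\theta\in(\theta_o,1)$ and $\lambda>0$ with
$e^{q\lambda}\theta<1$. By \eqref{eq:tail} the variables
$Y_j=\log^+(\min\{|V_j|,e^\ell\}/M)$ satisfy
$\Ex\,e^{\alpha Y_j/2}\le1+CM^{-\alpha}$. Consequently
\[
 \Pr({\rm wild})\ \le\ e^{-\alpha\lambda L/2}(1+CM^{-\alpha})^{2L}
 +CLe^{-\alpha\ell} \; .
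\]
We fix $M$ so large that the second bound in \eqref{eq:moment} follows.

By \eqref{eq:An}, $A_{n_1}<\theta^{n_1}$ for some $n_1$. Since $q>2$, the
integrand in $A_{n_1}$ extends to a continuous function of $E$, $u$ and
$(V_j)\in(\RP)^{2n_1}$, vanishing where some $V_j=\infty$. By the weak
convergence in Step 1, the inequality $A_{n_1}<\theta^{n_1}$ remains true for
random teeth once $\ell$ is large and $I$ is small. As $A_n$ is
submultiplicative and $A_1\le C$, we get $A_L\le C\theta^L$. On tame cells
$\prod_j\omega(V_j)\ge e^{-q\lambda L}$, which proves the bound for $S$.

Finally, $T(v)^{-1}$ is $T(v)$ conjugated by the exchange of coordinates. Up
to this exchange and a reversal of the order of the $V_j$, the matrix $S^{-1}$
is $T(v_\lb)ST(v_\lb)^{-1}$, so it obeys the same bound.
\end{proof}

\subsection*{Step 3: The energy $z$, and the boundary conditions}
Split the vertices of $\Gamma[G]$ into the leaves of the links, the neighbors
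of these leaves, and the rest ${\mathcal R}$. No two such leaves share a
neighbor, so in this decomposition
\[
 H_U-z\ =\ \begin{pmatrix}0&-\1&0\\-\1&*&*\\0&*&H_{\mathcal R}-z\end{pmatrix} \; .
\]
Every syllable and every word $\lb\lc\lc$ begins with $\lb$. A component of
${\mathcal R}$ is therefore a single $\la_\kappa$, a pair $\lc\lc$, or a vertex
of $\Gamma$ together with its $j$ neighbors $\la$. The corresponding
determinants are $t_\kappa$, $t_3^2-1$ and $t_\la^{j-1}(\hat t_jt_\la-j)$. At
$E=z$ the integer $t_\kappa$ is odd, $t_3$ is even, and
$\hat t_j\equiv j+1 \pmod 2$, so all three determinants are odd. Solving the
block system row by row gives $\|(H_U-z)^{-1}\|\le C$. Thus some interval
$(z-2\eta,z+2\eta)$ is free of spectrum, for all $\Gamma$ and all links of the
form \eqref{eq:word}. Multiple edges in $\Gamma$ do not affect this argument.

Cover each $K_U\setminus(z-\eta,z+\eta)$ by the interiors of finitely many
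intervals $I$ from Lemma \ref{lem:moment}. From now on an {\it energy} means a
point of one of these intervals, considered together with that interval, its
channel, and its notion of tameness.

For $1\le j\le D$, let the {\it dipole} of order $j$ consist of two vertices
joined by $j$ copies of $G$. By symmetry, each of its eigenvalues has a real
eigenfunction which is even or odd under the reflection, and which either is
the same on all $j$ links or vanishes at the two end vertices. Consider a link
on which this function is not zero. If the eigenvalue is not $z$, the data
entering $B_1$ and leaving $B_N$ are multiples of vectors $u$ and $y$,
respectively, from the lists
\begin{equation}\label{eq:bc}
 u\in\Bigl\{T(t_\la)\tbinom10,\ T(t_\la)\tbinom{\hat t_j}{j}\Bigr\}_{j\le D} \; ,
 \qquad y\in\Bigl\{T(v_\lb)^{-1}\tbinom{\pm1}{1}\Bigr\} \; .
\end{equation}
These vectors are non-zero and smooth in $E$. In Steps 4--6 we exclude such
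solutions on a neighborhood of $F_U$ which does not depend on $N$.

\subsection*{Step 4: Admissible blocks}
Call a block {\it admissible} if, at every energy, at most one of its cells is
wild and at most one of its teeth has $|V|\ge e^\ell$. A random block is
admissible with probability tending to one as $\ell\to\infty$.

To see this, consider two independent random closed subsets of $I$, each
having at most $n$ components and containing any given point with probability
at most $p$. If they meet, the left endpoint of a component of one lies in the
other, so they meet with probability at most $2np$. For a tooth, the set
$\{|V|\ge e^\ell\}$ has $O(\ell)$ components. For a cell, the $O(\ell L)$
points where some $|V_j|=M$ cut $I$ into intervals, on each of which wildness
is an inequality for a rational function of degree $O(\ell L)$. In both cases
$n$ is polynomial in $\ell$, as is the number of pairs in a block, while
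$p\le Ce^{-c\ell}$ by \eqref{eq:tail} and \eqref{eq:moment}.

Let $Z$ be the set of eigenvalues of $H_{\rm tooth}$, over all teeth and
channels, so that $|Z|\le e^{C\ell}$. If $\dist(E,Z)\ge\rho$, then
$|V(E)|\le C/\rho$ for every tooth, by \eqref{eq:V}. Write $B$ for the
transfer matrix of a random block. Sum over the position of the cell which may
be wild, bound that cell and the buffers by their norms, and apply
\eqref{eq:moment} successively to the other cells. For such $E$ and $\|u\|=1$
this gives
\begin{equation}\label{eq:block}
 \Ex\bigl[\1_{\rm adm}\|B^{\pm1}u\|^{-2s}\bigr]\ \le\
 \theta_\ell:=J\,e^{CL}\rho^{-4L}e^{-cL(J-1)} \; .
\end{equation}
By \eqref{eq:scales}, $\theta_\ell\to0$ as $\ell\to\infty$.

\subsection*{Step 5: Energies near the poles}
For each interval $I$ and each point of $Z$ within $2\rho$ of it, let $e$ be
the nearest point of $I$, and let $I_e=\{E\in I:|E-e|<3\rho\}$. We call these
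energies $e$ {\it special}. There are at most $e^{C\ell}$ of them, and an
energy lying in no $I_e$ is farther than $2\rho$ from $Z$.

On $I_e$ we follow lines rather than vectors. The step $x\mapsto V-1/x$ makes
sense for $(V,x)\in\RP\times\RP$, except at $(\infty,0)$. We say that a line
{\it passes} a word at $E$ if its orbit never meets this exception.

\begin{lem}\label{lem:special}
There is $\Lambda=e^{C\ell L}$ for which the following holds. Suppose that at
most $D+1$ lines $x$ are given at each special $e$. With probability tending
to one as $\ell\to\infty$, uniformly in these lines, a random block is
admissible and has this property for all the given pairs $(e,x)$: if
$E\in I_e$ and $\dist(x',x)\le\Lambda^3\rho$, then $x'$ passes the block at
$E$, its image is within $\Lambda^3\rho$ of the image of $x$ at $e$, and its
image differs from both lines $y(E)$ of \eqref{eq:bc}.
\end{lem}

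\begin{proof}
Let $x_k$ be the line entering the $k$th cell along the orbit of $x$ at $e$,
continued by some fixed rule should the exception occur. If the $k$th cell has
a carrier with $|V(e)|\ge e^\ell$, let $y_k$ be the entering line which
arrives as $0$ at the first such carrier. We require, with tameness referring
to $e$, that
\begin{enumerate}
\item[(i)] each tame cell stretches its entering line $x_k$ by a factor of at
least two;
\item[(ii)] $\dist(x_k,y_k)\ge e^{-CL}$ whenever $y_k$ is defined and cell
$k-1$ is tame;
\item[(iii)] the line leaving the last buffer is at distance at least
$e^{-CL}$ from both lines $y(e)$.
\end{enumerate}
Cell $k$ is independent of $(x_k,y_{k+1})$. By \eqref{eq:expand},
\eqref{eq:angle} and \eqref{eq:moment}, each single requirement fails with
probability at most $Ce^{-cL}$. There are at most $Je^{C\ell}$ requirements,
and $L=\ell^2$. We may thus assume that all of them hold, and that the block
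is admissible.

At a carrier entered by the line $x$, put
$h=\max\{\dist(V,\infty),\dist(x,0)\}$. Along the orbit at $e$, the product of
the numbers $h$ over any cell is at least $e^{-C\ell L}$. For a tame cell this
follows from $h\geq(1+V^2)^{-1/2}$, whatever the entering line. In the wild
cell the same inequality covers all carriers but at most one. The matrix
leading up to that one has norm at most $e^{C\ell L}$, and the preceding cell
is tame, so (ii) gives $h\ge e^{-C\ell L}$ there.

If $V$ and $x$ are represented by unit vectors $(a,b)$ and $(\xi_1,\xi_2)$,
then $V-1/x$ is represented by $(a\xi_1-b\xi_2,\,b\xi_1)$, and
$h=\max\{|b|,|\xi_1|\}$. The new vector has norm at least $ch^2$: for small
$h$, use its second entry if $|b|$ and $|\xi_1|$ are within a factor of two,
and its first entry otherwise. So the step is defined within distance $h/2$ of
$(V,x)$, and it magnifies deviations from $(V,x)$ by at most $Ch^{-2}$.
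Moreover $E\mapsto V(E)\in\RP$ is Lipschitz with constant $e^{C\ell}$, being
given by a product of $O(\ell)$ smooth unimodular matrices.

Let $\delta_k$ be the distance between $x_k$ and the corresponding line in the
orbit of $x'$ at $E$. Multiplying the above bounds along a cell, we obtain
$\Lambda=e^{C\ell L}$ such that, if $\delta_k+\rho\le\Lambda^{-1}$, the $k$th
cell is passed and
\[
 \delta_{k+1}\le\Lambda(\delta_k+\rho) \; .
\]
For a tame cell one has the better bound
\[
 \delta_{k+1}\le\tfrac12\delta_k+\Lambda\rho \; .
\]
To get it, first change the line at fixed energy $e$, using (i),
$\|S\|\le e^{CL}$, and the identity
\begin{equation}\label{eq:det}
 \dist(Sw,Sw')=\frac{\dist(w,w')}{\|Sw\|\,\|Sw'\|} \; ,\qquad \|w\|=\|w'\|=1 \; ,
\end{equation}
and then change the energy.

At most one cell is wild. By induction all $\delta_k\le2\Lambda^4\rho$, which
for large $\ell$ is much smaller than $\Lambda^{-1}$ by \eqref{eq:scales}. The
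final distance is at most $2^{-J}\Lambda^4\rho+5\Lambda^2\rho\le\Lambda^3\rho$.
The last assertion follows from (iii), since
$\Lambda^3\rho+C\rho<e^{-CL}$.
\end{proof}

Suppose that each of $B_1,\dots,B_N$ has the property in the lemma, the given
lines being the images of the vectors $u(e)$ under the preceding blocks. Then
no dipole has an eigenvalue $E\in I_e$.

Indeed, by induction $u(E)$ passes all the blocks and does not end on a line
$y(E)$. The data of a solution as in Step 3 lie on the lines of this orbit.
This needs comment only at a carrier with $V(E)=\infty$. There the tooth forces
$\psi({\rm carrier})=0$, so the outgoing data lie on the line $\infty$, as
they should; and the incoming data, which lie on a line $x\neq0$, vanish. Now
the final data lie on two different lines and are therefore zero. Going
backward, all the data vanish. The equation at each carrier gives
$\psi({\rm top})=0$, so the solution vanishes identically.

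\subsection*{Step 6: Selection of the blocks}
Put $\eps=(s-s_o)/3$ and $Q=2^{2+1/\eps}$. We now fix $\ell$, so large that
$Q\theta_\ell\le1/8$ and the probability in Lemma \ref{lem:special} is at
least $3/4$. The sets $F_U$ have played no role so far.

The energies in $F_U$ which lie in no $I_e$ form a compact subset of each $I$.
Cover these sets by finitely many intervals $\{E\in I:|E-e_i|<r_i\}$, centered
at their points, with $\sum_ir_i^{s_o}\le Cc_o$. By choosing $c_o$ small we
make this sum, and hence every $r_i$, as small as we wish in terms of $\ell$.
In particular $r_i\le\rho$. On these intervals the transfer matrices of all
blocks, and their derivatives in $E$, are then bounded by a constant $C_\ell$.

For each $i$ and each $u$ in \eqref{eq:bc}, let $u_n=B_n\cdots B_1u$, evaluated
at $e_i$, and define
\begin{equation}
 \Phi_n\ =\ \sum_{i,u}r_i^{\,s-\eps}\sum_{m=0}^nQ^{n-m}
 \left(\frac{\|u_m\|}{\|u_n\|}\right)^{2s} \; .
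\end{equation}
For small $c_o$ we have $\Phi_0\le1/2$. Suppose $B_1,\dots,B_n$ are given,
with $\Phi_n\le1$. For a random $B_{n+1}$, \eqref{eq:block} shows that
\[
 \Ex\bigl[\1_{\rm adm}(\Phi_{n+1}-\Phi_0)\bigr]\ \le\ Q\theta_\ell\Phi_n
 \ \le\ 1/8 \; .
\]
So, with probability at least $1/2$, the block $B_{n+1}$ is admissible, has
the property required in Step 5, and gives $\Phi_{n+1}\le1$. We draw $B_{n+1}$
from the law conditioned on this event. Every resulting sequence satisfies
\begin{equation}\label{eq:forward}
 \frac{\|u_m\|^2}{\|u_n\|^2}\ \le\ r_i^{-1+\eps}Q^{-(n-m)} \; ,
 \qquad 0\le m\le n\le N \; ,
\end{equation}
as one sees by raising a single term of $\Phi_n$ to the power $1/s>1$.

Let $k_i=\lceil\eps\log_2(1/r_i)\rceil$ and take any $N\ge\max_ik_i$. For each
$i$ and each $y$ in \eqref{eq:bc}, let $y_N=y$ and $y_{n-1}=B_n^{-1}y_n$,
evaluated at $e_i$. We would also like to have
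\begin{equation}\label{eq:backward}
 \frac{\|y_n\|^2}{\|y_m\|^2}\ \le\ r_i^{-1+\eps}Q^{-(n-m)} \; ,
 \qquad N-k_i\le m\le n\le N \; .
\end{equation}
If this fails, then $r_i^{s-\eps}Q^{n-m}(\|y_n\|/\|y_m\|)^{2s}>1$ for some
$m<n$. The joint law of the last $k_i$ blocks is at most $2^{k_i}$ times the
law of independent random blocks, restricted to admissible ones. By
\eqref{eq:block} and Markov's inequality, the probability of failure is at most
\[
 2^{k_i}\,r_i^{s-\eps}\,k_i\sum_{j\ge1}8^{-j}\ \le\ k_i\,r_i^{s-2\eps}
 \ \le\ r_i^{s_o} \; .
\]
Since $2\sum_ir_i^{s_o}<1$, some sequence satisfies \eqref{eq:backward} for
all $i$ and both $y$. We use this sequence to define $G$.

It remains to pass from $e_i$ to an energy with $|E-e_i|<r=r_i$. Mark the
vectors computed at $E$ with a prime, and let $\delta_n=\dist(u_n,u'_n)$, so
that $\delta_0\le Cr$. If $\delta_n\le r^{\eps/2}$ and $r$ is small in terms of
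$C_\ell$, then continuity and \eqref{eq:det} give
\[
 \frac{\|u'_{n+1}\|}{\|u'_n\|}\ge\frac12\,\frac{\|u_{n+1}\|}{\|u_n\|} \; ,
 \qquad
 \delta_{n+1}\le2\,\frac{\|u_n\|^2}{\|u_{n+1}\|^2}\,\delta_n+C_\ell\, r \; ,
\]
with $C_\ell$ enlarged if necessary. Iterating the second inequality and using
\eqref{eq:forward}, we get
$\delta_{n+1}\le C_\ell\, r^\eps\sum_{j\ge0}(2/Q)^j\le r^{\eps/2}$. Both
inequalities therefore hold for all $n<N$. With $k=k_i$, the first one yields
\[
 \frac{\|u'_{N-k}\|^2}{\|u'_N\|^2}\ \le\ (4/Q)^k\,r^{-1+\eps}
 \ \le\ r^\eps\ <\ 1 \; .
\]
The same argument, run backward with \eqref{eq:backward}, shows that
$\|y'_N\|<\|y'_{N-k}\|$. If $E$ were an eigenvalue of a dipole, then for some
$u$ and $y$ the sequences $u'_n$ and $y'_n$ would be proportional, and these
two conclusions would contradict each other.

\subsection*{Step 7: General graphs}
The intervals treated in Steps 3, 5 and 6 cover a neighborhood of each $F_U$,
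and they do not depend on $N$. So there is $\delta_*>0$ such that, for every
large $N$, our link keeps the spectra of all dipoles at distance at least
$\delta_*$ from $F_U$.

We finish with an IMS partition of unity \cite{CFKS}. For $x\in\Gamma$ let
$\phi_x(x)=1$, and let $\phi_x=\cos\frac{\pi k}{2(n_G+1)}$ at the $k$th spine
vertex of each link issuing from $x$, and on the tree carried by that vertex.
Set $\phi_x=0$ elsewhere. Then $\sum_x\phi_x^2=1$ and
$\sum_x\|[H_U,\phi_x]\psi\|^2\le CN^{-2}\|\psi\|^2$.

We may regard $\phi_x\psi$ as a function on the dipole of order ${\rm deg}\,x$.
The dipole's operator acts on it as $H_U$ does, except that the values
produced at the neighbors of $x$ in $\Gamma$ are added together. Hence, for
$E\in F_U$,
\[
 \delta_*\|\phi_x\psi\|\ \le\ \sqrt D\,\|(H_U-E)\phi_x\psi\| \; .
\]
Summing the squares over $x$ gives
$\|(H_U-E)\psi\|\ge(\delta_*/\sqrt D-C/N)\|\psi\|$. For large $N$ this is
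\eqref{eq:main}. \hfill$\square$

\bigskip
We add some comments on the argument and its sources.
\begin{enumerate}
\item Negative moments of small order, as used for \eqref{eq:expand}, are a
standard tool going back to Le Page (see \cite{BL}). The use of an exponent
$s<1$ also recalls the fractional moment method \cite{AM}. Deducing $\|P\|<1$
from the absence of an invariant measure is an idea of Furstenberg \cite{Fu}.
That Fourier decay of a random potential has a smoothing effect is known from
work on the density of states \cite{ST,CK}. Here the decay is supplied by
\cite{Li}, and it enters only through the single strict inequality
$A_{n_1}<\theta^{n_1}$, which survives when the teeth are made finite.
\item Keeping $\Phi_n$ bounded is a potential function argument in the manner
of Erd\H os and Selfridge \cite{ES}. For other constructions of gaps from words
in transfer matrices, see \cite{FGH} and the references there.
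\item The contraction in Step 2 is lost at $s=1$. We do not know whether every
compact subset of $(0,\infty)$ of Lebesgue measure zero can be placed in a gap.
Nor does the proof give a useful bound on the size of $G$.
\end{enumerate}

\section{Examples and Applications}\label{sec:examples}

\subsection{Many gaps of nearly maximal width}\label{sec:width}
Fix $\eps>0$ and a compact set $K\subset(0,\infty)$. There is $c>0$ such that,
for any $n$ and any $E_1,\dots,E_n\in K$, some link satisfies
\begin{equation}\label{eq:width}
 \dist\bigl(E_i,\ \sigma(-\Delta_{\Gamma[G]})\bigr)\ \ge\ c\,n^{-1-\eps}
\end{equation}
for all $i$ and all $\Gamma$ with degrees at most $D$. To prove this, apply
Prop.~\ref{prop:main}, with $s_o=1/(1+\eps)$ and a slightly larger $K$, to the
union of the closed intervals of radius $cn^{-1-\eps}$ about the $E_i$. Its
content is at most $(2c)^{s_o}$.

For comparison, decorate the vertices of $\Z^m$, as in \cite{SA}, with a graph
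of degree at most three. The Laplacian of that graph has spectrum in $[0,6]$,
so $E-6\le\gamma(E)\le E$ for $E>6$. Since
$\gamma^{-1}([0,4m])\subseteq\sigma(H)$, not one energy in $(6,4m]$ is removed.

\subsection{Sets which cannot be placed in a gap}
The spectrum of $-\Delta_{\Gamma[G]}$ always meets $[1,2D]$. Hence
Prop.~\ref{prop:main} is false for $s_o>1$. Taking the $E_i$ equally spaced in
$[1,2D]$, we also see that the right side of \eqref{eq:width} cannot exceed
$C/n$.

There are nowhere dense obstructions as well, by the capacity argument of
\cite{KS}. Cover the rationals in $[0,2D]$ by open intervals, so short that
their union $O$ has logarithmic capacity less than one
\cite[Thm.~5.1.4]{Ra}, and let $F=[0,2D]\setminus O$. Suppose that
\eqref{eq:main} held for $F$, with $U=0$. As $\Gamma$ runs over the cycles,
the spectra of the graphs $\Gamma[G]$ would lie in one compact subset of $O$.
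By Fekete's theorem, a compact set of capacity less than one contains only
finitely many complete sets of conjugate algebraic integers. This is a
contradiction, because a finite connected graph has more distinct Laplacian
eigenvalues than its diameter.

\subsection{Regular graphs and expanders}
The channels allow us to restore regularity without spoiling the gaps.

\begin{prop}\label{prop:regular}
Let $d\ge3$, and let $F\subset[-d,d)$ be compact, of Hausdorff dimension less
than one. There are $\delta>0$ and an infinite expander family of connected
simple $d$-regular graphs whose adjacency eigenvalues all lie at distance at
least $\delta$ from $F$.
\end{prop}

\begin{proof}
Take $D=d$ and ${\mathbb A}=(\Z/2\Z)^{d-1}$. To each type of vertex, of degree
$j$ say, we assign a set $\Sigma$ of $d-j$ non-zero elements of ${\mathbb A}$.
The colors are all the sets of $d-2$ non-zero elements, and a colored vertex
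is assigned its color. The leaves of the links are assigned a basis of
${\mathbb A}$. The remaining choices are arbitrary.

Define a graph $\widetilde\Gamma$ on $\Gamma[G]\times{\mathbb A}$ by joining
$(x,a)$ to $(y,a)$ for $y\sim x$, and to $(x,a+h)$ for $h\in\Sigma_x$. It is
simple and $d$-regular. The Fourier transform on ${\mathbb A}$ turns
$-\Delta_{\widetilde\Gamma}$ into the direct sum, over the characters $\chi$,
of the operators $-\Delta_{\Gamma[G]}+U_\chi$, where
\[
 U_\chi(x)\ =\ \sum_{h\in\Sigma_x}\bigl(1-\chi(h)\bigr)\ \in\ 2\Z \; .
\]
The trivial character gives $U=0$. For any other, there are non-zero $h,h'$
with $\chi(h)=1$ and $\chi(h')=-1$. Adjoining the same $d-3$ further elements
to each gives two colors on which $U_\chi$ differs. So every $U_\chi$ is a
channel, and Prop.~\ref{prop:main} applies with $F_U=d-F\subset(0,2d]$. Since
the adjacency matrix is $d+\Delta_{\widetilde\Gamma}$, this gives the gap.

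Finally, let $\Gamma$ run over a family of cubic expanders. Each $x\in\Gamma$,
with the adjacent halves of links, lifts to a subset of $\widetilde\Gamma$ of
fixed size. This subset is connected, because the fiber over a leaf is. These
subsets partition $\widetilde\Gamma$, and those belonging to neighbors in
$\Gamma$ are joined by an edge. The edge expansion of $\widetilde\Gamma$ is
therefore at least a fixed multiple of that of $\Gamma$ (compare
\cite[Thm.~4.2]{Mim}).
\end{proof}

The case of a single point is due to Koll\'ar and Sarnak \cite{KS} for $d=3$,
with planar graphs in place of expanders, and to Mim \cite{Mim} in general. We
make no claim of planarity. The same proof, applied to the sets of
\S\ref{sec:width}, shows that any $n$ points of a fixed compact subset of
$[-d,d)$ are at distance at least $cn^{-1-\eps}$ from the spectra of one family
of $d$-regular expanders.

\begin{thebibliography}{99}

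\bibitem{AM} M.~Aizenman and S.~Molchanov, Localization at large disorder and
at extreme energies: an elementary derivation, {\it Comm. Math. Phys.}
{\bf 157} (1993), 245--278.

\bibitem{BL} P.~Bougerol and J.~Lacroix, {\it Products of Random Matrices with
Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem{CK} M.~Campanino and A.~Klein, A supersymmetric transfer matrix and
differentiability of the density of states in the one-dimensional Anderson
model, {\it Comm. Math. Phys.} {\bf 104} (1986), 227--241.

\bibitem{CFKS} H.~Cycon, R.~Froese, W.~Kirsch and B.~Simon,
{\it Schr\"odinger Operators}, Springer, 1987.

\bibitem{DKO} N.~T. Do, P.~Kuchment and B.~Ong, On resonant spectral gaps in
quantum graphs, arXiv:1601.04774.

\bibitem{ES} P.~Erd\H os and J.~L. Selfridge, On a combinatorial game,
{\it J. Combin. Theory Ser. A} {\bf 14} (1973), 298--301.

\bibitem{FGH} J.~Fillman, M.~N. Gradner and H.~J. Hendricks, Thin spectra for
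periodic and ergodic word models, arXiv:2503.18691.

\bibitem{Fu} H.~Furstenberg, Noncommuting random products, {\it Trans. Amer.
Math. Soc.} {\bf 108} (1963), 377--428.

\bibitem{HW} T.~Hirschler and W.~Woess, The spectra of graph substitutions,
arXiv:2507.21733.

\bibitem{Kh} A.~Khrabustovskyi, Periodic quantum graphs with predefined
spectral gaps, arXiv:2005.11360.

\bibitem{KM} A.~Khrabustovskyi and A.~Muranova, Periodic discrete graphs with
prescribed spectrum, arXiv:2606.06398.

\bibitem{KS} A.~J. Koll\'ar and P.~Sarnak, Gap sets for the spectra of cubic
graphs, {\it Commun. Amer. Math. Soc.} {\bf 1} (2021), 1--38.

\bibitem{Ku} P.~Kuchment, Quantum graphs II. Some spectral properties of
quantum and combinatorial graphs, {\it J. Phys. A} {\bf 38} (2005),
4887--4900.

\bibitem{Li} J.~Li, Fourier decay, renewal theorem and spectral gaps for
random walks on split semisimple Lie groups, {\it Ann. Sci. \'Ec. Norm.
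Sup\'er.} {\bf 55} (2022); numbering as in arXiv:1811.06484.

\bibitem{Mim} M.~Mim, Gap sets for the spectra of regular graphs and
expanders, arXiv:2612.17153.

\bibitem{Ra} T.~Ransford, {\it Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{SA} J.~H. Schenker and M.~Aizenman, The creation of spectral gaps by
graph decoration, {\it Lett. Math. Phys.} {\bf 53} (2000), 253--262.

\bibitem{ST} B.~Simon and M.~Taylor, Harmonic analysis on $SL(2,\R)$ and
smoothness of the density of states in the one-dimensional Anderson model,
{\it Comm. Math. Phys.} {\bf 101} (1985), 1--19.

\end{thebibliography}
\end{document}
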